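\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\Rf}{R_{\mathrm{f}}}
\newcommand{\Rh}{R_{\mathrm{h}}}
\newcommand{\Pe}{P_{\mathrm{e}}}
\newcommand{\pa}{p_{\mathrm{a}}}
\newcommand{\pu}{p_{\mathrm{u}}}
\newcommand{\EL}{E_{\mathrm{L}}}
\newcommand{\EU}{E_{\mathrm{U}}}
\newcommand{\calE}{{\cal E}}
\newcommand{\calG}{{\cal G}}
\newcommand{\calM}{{\cal M}}
\newcommand{\calN}{{\cal N}}
\newcommand{\calU}{{\cal U}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\begin{document}
\title{On the Reliability Function of the Gaussian Channel\\ with Rate-Limited Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the additive white Gaussian noise channel under an expected power constraint, when
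the receiver may talk back, interactively, over a noiseless link of rate $\Rf$. Mirghaderi,
Goldsmith and Weissman (2013) showed that, below capacity, the error exponent is infinite when
the coding rate $R$ is smaller than $\Rf$, and finite when it is larger. They left the finite
value open, between bounds that differ by more than a factor of four. We solve this problem for
the channel with unlimited bandwidth: if its capacity is $C$, the reliability function equals
$2\sqrt{C}(\sqrt{C}-\sqrt{R-\Rf})$ throughout the range $\Rf<R<C$, and a single feedback
message attains it. As far as reliability is concerned, the feedback link thus acts as a
noiseless forward bit pipe of rate $\Rf$, plus one request for retransmission. For the
discrete-time channel, we give upper and lower bounds that depend on the rates only through
$R-\Rf$ and whose ratio is always smaller than two. They show that as $\Rf$ increases to $R$,
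the exponent tends exactly to the signal-to-noise ratio (SNR). Finally, we show that the
high-SNR behavior of the exponent is given by the best minimum distance of spherical codes of
rate $R-\Rf$. The coding scheme adapts the short lattice segment that Merhav used for
encoder-assisted communication.\\

\noindent{\bf Index Terms:} error exponent, rate-limited feedback, flash help, unlimited
bandwidth, spherical codes.
\end{abstract}

\section{Introduction}

Mirghaderi, Goldsmith and Weissman \cite{MGW13} asked how reliable the additive white Gaussian
noise (AWGN) channel becomes when the receiver has a noiseless feedback link of finite rate
$\Rf$. With ideal feedback and an expected power constraint, the error probability decays
faster than any exponential \cite{SK66}, \cite{GN10}, whereas noise in the feedback link makes
the decay exponential again \cite{KLW11}. It was shown in \cite{MGW13} that a rate-limited link
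displays both behaviors. Let $\gamma$ be the SNR and let the coding rate $R$ be below capacity.
The best error exponent, $E(R,\Rf)$, is infinite for $R<\Rf$, and for $R>\Rf$,
\begin{equation}
\label{mgw}
E_0(R)+\Rf\le E(R,\Rf)\le 4\gamma+\frac{\tau_0}{2}+\Rf,
\end{equation}
where $E_0$ is the reliability function without feedback and $\tau_0>0$ solves
$\frac12(\tau_0-1-\log\tau_0)=\Rf$. The two sides of (\ref{mgw}) always differ by more than a
factor of four. We are not aware of a later improvement of either of them.

A similar transition appears in another model. In the work of Lapidoth and Marti \cite{LM20}
(see also \cite{BLM20}), a helper describes the noise to the encoder at rate $\Rh$, and capacity
is achieved by {\it flash help}, which spends the whole description on a vanishing part of the
block. Merhav \cite{Merhav21} found that a Cartesian lattice code makes this short segment
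arbitrarily reliable, even on the exponential scale of the entire block. The help then behaves
as a noiseless bit pipe, and only the excess rate $R-\Rh$ is exposed to errors. His converse
bound uses a noisier auxiliary channel whose capacity, plus $\Rh$, falls just short of $R$.
Feedback is not considered in \cite{Merhav21}.

Here we establish a similar picture for rate-limited feedback. Our main result is the exact
reliability function of the channel with unlimited bandwidth (Theorem \ref{thm3}). With $C$
denoting capacity, it is
\[
2\sqrt{C}\left(\sqrt{C}-\sqrt{R-\Rf}\right),\qquad \Rf<R<C.
\]
For the discrete-time channel, we improve both sides of (\ref{mgw}) at all rates and SNRs
(Theorems \ref{thm1} and \ref{thm2}). The new bounds are within a factor smaller than two of
each other, and their ratio tends to one when $R-\Rf$ tends to zero or to capacity. We do not
obtain the exact discrete-time exponent at a fixed SNR. Theorem \ref{thm4} explains the
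obstacle: a formula valid at all SNRs would determine the asymptotically optimal minimum
distance of spherical codes, which is a classical open problem.

Our coding scheme combines known ingredients. The short lattice segment is that of
\cite{Merhav21}, except that it owes its reliability to high power, used rarely, rather than to
noise cancellation. Rare retransmission at high power appears in \cite{Kramer69},
\cite{KLW11} and \cite{MGW13}. Feeding back a hash of a tentative decision appears in
\cite{DRRST05} and \cite{MGW13}. The erasure test is due to Forney \cite{Forney68}, and the
expression displayed above is the decision-feedback exponent of orthogonal signals
\cite{Forney68}, \cite{Viterbi69}, evaluated at the rate $R-\Rf$.

The main new step is the converse, which must cover every interactive use of the link. As in
\cite{MGW13}, it rests on pairs of messages that produce the same feedback sequence. We select
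these pairs by sampling twice from the posterior distribution induced by an auxiliary channel
similar to that of \cite{Merhav21} (two ``replicas'', in the language of statistical physics). Their distance
is then bounded by the classical averaging argument of Plotkin, Rankin and Elias.

Section \ref{nc} fixes the notation and Section \ref{pso} defines the problem. Section \ref{dt}
treats the discrete-time channel and contains the two lemmas on which the paper is built.
Section \ref{ub} solves the case of unlimited bandwidth, and Section \ref{hs} is devoted to
high SNR.

\section{Notation Conventions}
\label{nc}

We use upper case for random variables and vectors, and lower case for their values, except
that the random message is written $m$. Vectors carry no superscript when their dimension is
clear, and $y^i$ stands for $(y_1,\ldots,y_i)$. The Euclidean inner product and norm are
$\ip{\cdot}{\cdot}$ and $\|\cdot\|$, and $s^+=\max\{s,0\}$. The standard Gaussian density, in
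any dimension, is $f$. Logarithms are natural and all functions are measurable. We set
\begin{equation}
c(\gamma)=\frac12\log(1+\gamma),\qquad h(\rho)=-\frac12\log(1-\rho^2),\qquad
\rho_r=\sqrt{1-e^{-2r}},
\end{equation}
so that $h(\rho_r)=r$. A quantity is {\it exponentially small} in $T$ if it is at most
$e^{-\eta T}$ for some $\eta>0$ and all large $T$.

\section{Problem Setting and Objectives}
\label{pso}

The channel is
\begin{equation}
Y_i=X_i+Z_i,\qquad i=1,\ldots,n,
\end{equation}
where the $Z_i$ are independent $\calN(0,1)$ variables. The message $m$ is uniform on
$\calM=\{1,\ldots,M\}$ and independent of the noise. After time $i$, the receiver sends back a
symbol $U_i=g_i(Y^i)$ from a finite alphabet $\calU_i$, which may be a singleton. The encoder
transmits $X_i=\phi_i(m,U^{i-1})$, and the decoder outputs $\psi(Y)\in\calM$. We call such a
system an $(n,M,F,\calE)$ {\it code} if
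\begin{equation}
\prod_{i=1}^n|\calU_i|\le F\qquad\mbox{and}\qquad \E\|X\|^2\le\calE,
\end{equation}
where the expectation is over the message and the noise. Its error probability is
$\Pe=\Pr\{\psi(Y)\ne m\}$.

Let $g(y)$ denote the entire feedback sequence produced by the output vector $y$, and let
$x(m,u)$ denote the input vector produced by the message $m$ and the feedback sequence $u$. By
the chain rule, the density of the output given the message is
\begin{equation}
\label{density}
p(y|m)=f\big(y-x(m,g(y))\big).
\end{equation}

For the {\it discrete-time channel} with SNR $\gamma$, whose capacity is $C_0=c(\gamma)$, the
reliability function is defined as in \cite{MGW13}:
\begin{equation}
E(R,\Rf)=\limsup_{n\to\infty}\left\{-\frac1n\log\inf\Pe\right\},
\end{equation}
where the infimum is over all $(n,M,e^{n\Rf},n\gamma)$ codes with $M\ge e^{nR}$.

For the {\it channel with unlimited bandwidth}, we use the standard model in which the energy
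is limited but the number of dimensions is not (see, e.g., \cite{GN10}, \cite{PPV11}). With
power $P$, duration $T$ and noise spectral density $N_0/2$, the capacity is $C=P/N_0$ and the
normalized energy is $2CT$. Rates are now in nats per unit time, and
\begin{equation}
E_\infty(R,\Rf)=\limsup_{T\to\infty}\left\{-\frac1T\log\inf\Pe\right\},
\end{equation}
where the infimum is over all $n$ and all $(n,M,e^{T\Rf},2CT)$ codes with $M\ge e^{TR}$.

We assume throughout that $\Rf>0$. Both exponents vanish above capacity, because the weak
converse to the coding theorem holds with feedback. Our objective is to evaluate them between
$\Rf$ and capacity, where we denote the {\it excess rate} by
\begin{equation}
r=R-\Rf.
\end{equation}

\section{The Discrete-Time AWGN Channel}
\label{dt}

\subsection{Achievability}

For $0<r<C_0$, define
\begin{equation}
\EL(r)=\gamma-\rho_r\sqrt{\gamma(1+\gamma)}.
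\end{equation}

\begin{theorem}
\label{thm1}
Let $0<R<C_0$. If $R<\Rf$, then $E(R,\Rf)=\infty$. If $R>\Rf$, then
\begin{equation}
E(R,\Rf)\ge\EL(R-\Rf).
\end{equation}
\end{theorem}

The first assertion is from \cite{MGW13}, and is included because the same scheme yields it.

All our schemes have two segments. The first uses no feedback. It is specified by codewords
$x_m\in\reals^N$, a partition of $\calM$ into $J$ {\it classes}, and a tentative decoder
$\psi_1$ that outputs a message or an erasure. We say that an {\it alarm} occurs if $\psi_1$
outputs an erasure or a message outside the class of $m$. An {\it undetected error} occurs if
it outputs another member of the class of $m$. Let $\pa$ and $\pu$ be the probabilities of these
events. The second segment, the flash, removes the alarms at a negligible cost.

\begin{lemma}
\label{flash}
Consider first segments indexed by $T\to\infty$, whose codewords have energy at most $\calE$.
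Suppose that $\log M=O(T)$ and that $\pa$ is exponentially small in $T$. Let
$t=\lceil\sqrt T\rceil$. Then, for all large $T$, there is an $(N+t,M,J+1,\calE+1)$ code with
\begin{equation}
\Pe\le\pu+2te^{-T^2/8}.
\end{equation}
\end{lemma}

\noindent{\it Proof.}
At time $N$, the receiver feeds back the class of its tentative decision, or an erasure symbol.
The encoder then knows whether an alarm has occurred. Let
$K=\lceil M^{1/t}\rceil=e^{O(\sqrt T)}$, and assign distinct vectors
$k_m\in\{1,\ldots,K\}^t$ to the messages. In the last $t$ channel uses, the encoder sends $Tk_m$
after an alarm, and zero otherwise. The expected energy of this segment is at most
$\pa tK^2T^2$, which tends to zero.

The decoder divides the last $t$ outputs by $T$ and rounds them to integers. If the result is
some $k_{m'}$, it outputs $m'$. Otherwise it keeps its tentative decision, choosing arbitrarily
after an erasure. Except with probability at most $2te^{-T^2/8}$, all $t$ noise samples lie in
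$(-T/2,T/2)$ and rounding recovers the transmitted lattice point. In that case, the final
decision is wrong only after an undetected error. $\Box$\\

\noindent{\it Proof of Theorem \ref{thm1}.}
Suppose first that $R>\Rf$. Take $T=n$ and $N=n-\lceil\sqrt n\rceil$, and use $J$ classes of $L$
messages each, where
\begin{equation}
\label{JL}
J=\lfloor e^{T\Rf}\rfloor-1,\qquad L=\lceil e^{TR}/J\rceil,\qquad M=JL.
\end{equation}
Then $\frac1T\log L\to r$ and $\frac1T\log M\to R$.

For codewords of equal energy and a threshold $\Theta$, let $\psi_1(y)=m$ if
\begin{enumerate}
\item[(i)] $\ip{y}{x_m}>\ip{y}{x_{m'}}$ for all $m'\ne m$, and
\item[(ii)] $\sum_{m'\sim m}e^{\ip{y}{x_{m'}}}\le e^{-\Theta}e^{\ip{y}{x_m}}$,
\end{enumerate}
where $m'\sim m$ means that $m'$ is another member of the class of $m$. If no message qualifies,
$\psi_1$ outputs an erasure. Since the energies are equal, (ii) says that
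$\sum_{m'\sim m}f(y-x_{m'})\le e^{-\Theta}f(y-x_m)$. Hence, for every such codebook,
\begin{equation}
\label{forney}
\pu=\frac1M\sum_m\int_{\{\psi_1(y)=m\}}\sum_{m'\sim m}f(y-x_{m'})\,dy\le e^{-\Theta}.
\end{equation}
Also, $\pa$ is at most the probability that the true message fails (i) or (ii).

Let $A=\sqrt{\gamma(1+\gamma)}$, and note that $h(\gamma/A)=C_0$ and $h'(\gamma/A)=A$. Fix
$\rho\in(\rho_r,\gamma/A)$. Fix $\delta\in(0,\gamma)$ so small that, with $a=A+\delta$, we have
$h((\gamma-\delta)/a)>R$. Set
\[
\Theta=N(\gamma-\delta-a\rho),
\]
and draw the codewords independently and uniformly on the sphere of radius $\sqrt{N\gamma}$.

Given the true codeword $X_m$, the variable $\ip{Z}{X_m}$ is $\calN(0,N\gamma)$, and $\|Z\|^2$
is chi-square with $N$ degrees of freedom. By the Chernoff bound, the inequalities
\begin{equation}
\label{typ}
\ip{Y}{X_m}\ge N(\gamma-\delta),\qquad \|Y\|\sqrt{N\gamma}\le Na
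\end{equation}
hold except with exponentially small probability. Condition on a pair $(X_m,Y)$ that satisfies
them. For $m'\ne m$, let $\xi_{m'}$ be the cosine of the angle between $Y$ and $X_{m'}$. Then
$\ip{Y}{X_{m'}}\le Na\xi_{m'}^+$, and the standard bound on the area of a spherical cap gives
\begin{equation}
\Pr\{\xi_{m'}\ge s\}\le e^{-(N-1)h(s)},\qquad 0\le s<1.
\end{equation}
Thus (i) fails with probability at most $M\exp\{-(N-1)h((\gamma-\delta)/a)\}$, which is
exponentially small.

Turning to (ii), we have $h'(s)<a$ on $[0,\rho]$, so $Nas-(N-1)h(s)$ increases on this interval.
Therefore,
\begin{align}
\E\left[e^{Na\xi_{m'}^+}1\{\xi_{m'}<\rho\}\right]
&\le1+\int_0^\rho Nae^{Nas}\Pr\{\xi_{m'}\ge s\}\,ds\nonumber\\
&\le(1+Na)e^{Na\rho-(N-1)h(\rho)}.
\end{align}
Apply the union bound to the events $\{\xi_{m'}\ge\rho\}$, and Markov's inequality to the
truncated sum. This yields
\begin{equation}
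\Pr\left\{\sum_{m'\sim m}e^{Na\xi_{m'}^+}>e^{Na\rho}\right\}\le L(2+Na)e^{-(N-1)h(\rho)},
\end{equation}
which is exponentially small because $h(\rho)>r$. Outside this event, (ii) follows from
(\ref{typ}) and the choice of $\Theta$.

Consequently, some codebook has an exponentially small $\pa$. For large $n$, we have
$N\gamma+1\le n\gamma$, so Lemma \ref{flash} and (\ref{forney}) give
$E(R,\Rf)\ge\gamma-\delta-a\rho$. Now let $\delta\downarrow0$ and $\rho\downarrow\rho_r$.

If $R<\Rf$, take $J=M=\lceil e^{nR}\rceil$ and $L=1$. Then (ii) is vacuous and $\pu=0$, while
the bound on the failure of (i) is unchanged. Lemma \ref{flash} gives an infinite exponent.
$\Box$\\

\noindent{\bf Discussion.}\\

\noindent{\it The bit pipe.}
The class of the final decision can be wrong only if the flash segment fails. Hence $n\Rf$ nats
of the message are delivered with an infinite exponent, like the $n\Rh$ nats in
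\cite{Merhav21}. There is one difference. The class index must still cross the channel in the
first segment, so this pipe does not raise the capacity.\\

\noindent{\it Comparison with the lower bound in (\ref{mgw}).}
Since $\EL'(r)=-A/h'(\rho_r)\le-1$, we have $\EL(R-\Rf)\ge\EL(R)+\Rf$. By the sphere-packing
bound \cite{Shannon59}, in its variational form, $E_0(R)$ is at most the divergence
$\frac12[(\alpha-1)^2\gamma+\beta^2-1]-\log\beta$ of any channel $Y=\alpha X+\beta Z$ of
capacity $R$. For $\alpha^2\gamma=(1+\gamma)\rho_R^2$ and $\beta^2=(1+\gamma)(1-\rho_R^2)$, this
divergence equals $\EL(R)-(C_0-R)$. Thus Theorem \ref{thm1} exceeds the lower bound in
(\ref{mgw}) by at least $C_0-R$.

\subsection{Converse Bound}

For $0<r<C_0$, define
\begin{equation}
\EU(r)=e^{-2r}\left[\gamma-\sqrt{\gamma(e^{2r}-1)}\right].
\end{equation}

\begin{theorem}
\label{thm2}
If $\Rf<R<C_0$, then $E(R,\Rf)\le\EU(R-\Rf)$.
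\end{theorem}

The converse in \cite{Merhav21} raises the noise variance until the rate exceeds the auxiliary
capacity plus the link rate. That change of measure cannot be applied here, because the
receiver can report atypical noise and the encoder can answer with enormous energy. We use a similar
auxiliary channel, but leave the law of the noise unchanged. For $\lambda\in(0,1)$, let
\begin{equation}
V=\lambda X+Z.
\end{equation}
No terminal observes $V$. If $c(\lambda^2\gamma)+\Rf<R$, then even $U$ and $V$ together leave
many messages plausible. Two such messages give two typical runs of the code with the same
feedback sequence. When one of them is sent and the output of the other run is received, the
encoder notices nothing and the decoder errs.

The next lemma quantifies this, with no dependence on the dimension $n$. To each
message--output pair $(m,y)$ we attach
\[
u=g(y),\qquad x=x(m,u),\qquad z=y-x,\qquad v=\lambda x+z.
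\]

\begin{lemma}
\label{pair}
Fix an $(n,M,F,\calE)$ code, $\lambda\in(0,1)$, a positive probability density $q$ on
$\reals^n$, and real numbers $\alpha$, $\Gamma$, $D$. Let $\calG$ be a set of pairs $(m,y)$ with
$\Pr\{(m,Y)\in\calG\}\ge p_0>0$, such that every pair in $\calG$ satisfies
\begin{equation}
\label{conds}
\psi(y)=m,\qquad f(z)\le e^\Gamma q(v),\qquad \|x-\alpha v\|^2\le D.
\end{equation}
If $\kappa=2Fe^\Gamma/(p_0M)<1$, then
\begin{equation}
\Pe\ge\frac{p_0(1-\kappa)}{2}\exp\left\{-\frac{(1-\lambda)D}{1-\kappa}\right\}.
\end{equation}
\end{lemma}

\noindent{\it Proof.}
For a feedback sequence $u$ and a vector $v$, write
\[
x_m=x(m,u),\qquad z_m=v-\lambda x_m,\qquad y_m=x_m+z_m=v+(1-\lambda)x_m,
\]
and let $\calM(u,v)$ be the set of messages with $g(y_m)=u$ and $(m,y_m)\in\calG$. Define
\begin{equation}
w(u,v)=\frac1M\sum_{m\in\calM(u,v)}f(z_m),\qquad \pi_m=\frac{f(z_m)}{Mw(u,v)}\quad
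(m\in\calM(u,v)).
\end{equation}
For fixed $m$ and $u$, the map $v\mapsto y_m$ is a translation. Hence, by (\ref{density}),
\begin{equation}
\label{mass}
\sum_u\int w(u,v)\,dv=\Pr\{(m,Y)\in\calG\}\ge p_0.
\end{equation}

{\it Step 1: exchanging two runs.} Again by (\ref{density}),
\[
\Pe=\frac1M\sum_u\sum_{m\ne m'}\int f(y-x_m)\,1\{g(y)=u,\ \psi(y)=m'\}\,dy,
\]
where the inner sum is over ordered pairs. In the term indexed by $(u,m,m')$, substitute
$y=y_{m'}$ and keep only those $v$ for which both messages belong to $\calM(u,v)$. The indicator
then equals one, so
\begin{equation}
\label{cross}
\Pe\ge\frac1M\sum_u\int\sum_{\substack{m,m'\in\calM(u,v)\\ m\ne m'}}f(y_{m'}-x_m)\,dv.
\end{equation}
Put $d=x_m-x_{m'}$. Then $y_{m'}-x_m=z_{m'}-d$, $y_m-x_{m'}=z_m+d$ and $z_{m'}-z_m=\lambda d$.
It follows that
\begin{equation}
f(y_{m'}-x_m)f(y_m-x_{m'})=f(z_m)f(z_{m'})e^{-(1-\lambda)\|d\|^2}.
\end{equation}
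Apply the arithmetic--geometric mean inequality to the terms $(m,m')$ and $(m',m)$ of
(\ref{cross}). Since
\[
\frac1M\sqrt{f(z_m)f(z_{m'})}=w(u,v)\sqrt{\pi_m\pi_{m'}}\ge w(u,v)\pi_m\pi_{m'},
\]
we obtain
\begin{equation}
\label{two}
\Pe\ge\sum_u\int w(u,v)\sum_{m\ne m'}\pi_m\pi_{m'}e^{-(1-\lambda)\|x_m-x_{m'}\|^2/2}\,dv,
\end{equation}
where messages range over $\calM(u,v)$ from now on.

{\it Step 2: the posterior is spread out.} Let
\[
\Omega=\left\{(u,v):\ w(u,v)\ge\frac{p_0q(v)}{2F}\right\}.
\]
There are at most $F$ feedback sequences, so the complement of $\Omega$ contributes at most
$p_0/2$ to (\ref{mass}). Thus $\Omega$ contributes at least $p_0/2$. On $\Omega$, the second
condition in (\ref{conds}) gives $\pi_m\le\kappa$ for every $m$, and so
\[
s:=\sum_{m\ne m'}\pi_m\pi_{m'}=1-\sum_m\pi_m^2\ge1-\kappa.
\]

{\it Step 3: averaging the distances.} Let $\bar x=\sum_m\pi_mx_m$. By the third condition in
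(\ref{conds}),
\[
\sum_{m\ne m'}\pi_m\pi_{m'}\|x_m-x_{m'}\|^2=2\sum_m\pi_m\|x_m-\bar x\|^2
\le2\sum_m\pi_m\|x_m-\alpha v\|^2\le2D.
\]
By Jensen's inequality, on $\Omega$ the inner sum in (\ref{two}) is at least
\[
se^{-(1-\lambda)D/s}\ge(1-\kappa)e^{-(1-\lambda)D/(1-\kappa)}.
\]
Integrating over $\Omega$ proves the lemma. $\Box$\\

\noindent{\it Proof of Theorem \ref{thm2}.}
Fix $\lambda>0$ with $c(\lambda^2\gamma)<r$. Since $r<C_0$, we have $\lambda<1$. Fix $\delta>0$
with $c(\lambda^2\gamma)+3\delta<r$, and put $p_0=\delta/[2(\gamma+\delta)]$. It suffices to
consider codes with $\Pe\le p_0/2$. Let $\calG$ consist of the pairs $(m,y)$ for which
\begin{equation}
\label{G}
\psi(y)=m,\qquad\|x\|^2\le n(\gamma+\delta),\qquad|\ip{x}{z}|\le n\delta,\qquad
\big|\|z\|^2-n\big|\le n\delta.
\end{equation}
By Markov's inequality, the energy condition holds with probability at least $2p_0$. Each $X_i$
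is a bounded function of $(m,Z^{i-1})$, so the terms $X_iZ_i$ are martingale differences and
\begin{equation}
\label{mart}
\E\ip{X}{Z}^2=\E\|X\|^2.
\end{equation}
By Chebyshev's inequality, the last two conditions in (\ref{G}) fail with total probability at
most $(\gamma+2)/(n\delta^2)$. Hence $\calG$ has probability at least $p_0$ for all large $n$,
uniformly over the codes considered.

Let $q$ be the density of $n$ independent $\calN(0,1+\lambda^2\gamma)$ variables. On $\calG$, we
have $\|v\|^2\le n(1+\lambda^2\gamma+4\delta)$, and therefore
\[
\log\frac{f(z)}{q(v)}=nc(\lambda^2\gamma)-\frac{\|z\|^2}{2}+\frac{\|v\|^2}{2(1+\lambda^2\gamma)}
\le n[c(\lambda^2\gamma)+3\delta]=:\Gamma.
\]
Since $M/F\ge e^{nr}$, it follows that $\kappa\to0$. Next, let $\beta=1/(1+\lambda^2\gamma)$ and
$\alpha=\lambda\gamma\beta$. Then $x-\alpha v=\beta x-\alpha z$, and on $\calG$,
\[
\|x-\alpha v\|^2\le n[\beta^2\gamma+\alpha^2+\delta(\alpha+\beta)^2]
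=n\left[\frac{\gamma}{1+\lambda^2\gamma}+\delta(\alpha+\beta)^2\right]=:D.
\]
Apply Lemma \ref{pair}, and let $n\to\infty$ and then $\delta\downarrow0$. The result is
\[
E(R,\Rf)\le\frac{(1-\lambda)\gamma}{1+\lambda^2\gamma}.
\]
Letting $\lambda^2\gamma$ increase to $e^{2r}-1$ completes the proof. $\Box$

\begin{corollary}
For $\Rf<R<C_0$ and $r=R-\Rf$,
\begin{equation}
\label{ratio}
\EL(r)\le E(R,\Rf)\le(1+\rho_r)\EL(r)<2\EL(r).
\end{equation}
Moreover, $E(R,\Rf)\to\gamma$ as $r\to0$, and $E(R,\Rf)/(C_0-r)\to1$ as $r\to C_0$.
\end{corollary}

\noindent{\it Proof.}
With $\rho=\rho_r$, we have $\EU(r)=\gamma(1-\rho^2)-\rho\sqrt{\gamma(1-\rho^2)}$. After
rearrangement, the inequality $\EU(r)\le(1+\rho)\EL(r)$ becomes
\[
\sqrt{\frac{1+\rho}{1-\rho}}\le\sqrt{1+\gamma}+\sqrt\gamma.
\]
The left side increases with $\rho$, and equality holds at $\rho=\rho_{C_0}$. This proves
(\ref{ratio}). For the limits, note that both $\EL$ and $\EU$ tend to $\gamma$ at $r=0$, and that
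both vanish at $r=C_0$ with derivative $-1$. $\Box$\\

The corollary locates the jump discovered in \cite{MGW13}: as $\Rf$ crosses $R$, the exponent
jumps from exactly $\gamma$ to infinity. As a numerical example, take $\gamma=1$, $R=0.3$ and
$\Rf=0.2$. The lower bound in (\ref{mgw}) is below $0.204$ and the upper bound is above $4.2$,
whereas Theorems \ref{thm1} and \ref{thm2} place the exponent between $0.397$ and $0.434$.

\section{The Channel with Unlimited Bandwidth}
\label{ub}

When the number of dimensions is unrestricted, the two lemmas give matching bounds.

\begin{theorem}
\label{thm3}
For the channel with unlimited bandwidth and every $\Rf>0$,
\begin{equation}
E_\infty(R,\Rf)=\begin{cases}
\infty, & 0<R<\min\{\Rf,C\},\\
2\sqrt C\left(\sqrt C-\sqrt{R-\Rf}\right), & \Rf<R<C,\\
0, & R>C.
\end{cases}
\end{equation}
\end{theorem}

\noindent{\it Proof.}
The third line was noted in Section \ref{pso}. Suppose that $\Rf<R<C$.

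{\it Achievability.} Choose $J$, $L$ and $M$ as in (\ref{JL}). Let $N=M$, and let $x_m$ be $a$
times the $m$-th standard basis vector, where $a=\sqrt{2CT-1}$. Fix $r_1\in(r,C)$ and
$\delta\in(0,\sqrt{2C}-\sqrt{2R})$, and put $b=\sqrt{2r_1T}$, so that $b\le a$ for large $T$. Use
the tentative decoder defined by (i) and (ii), with
\[
\Theta=a(a-\delta\sqrt T-b).
\]
The true message $m$ passes both tests unless one of the following three events occurs.
\begin{enumerate}
\item $Z_m<-\delta\sqrt T$. This has probability at most $e^{-\delta^2T/2}$.
\item $Z_{m'}\ge a-\delta\sqrt T$ for some $m'\ne m$. This has probability at most
$Me^{-(a-\delta\sqrt T)^2/2}$.
\item $\sum_{m'\sim m}e^{aZ_{m'}}>e^{ab}$. Since $s\mapsto s^{b/a}$ is subadditive, this implies
$\sum_{m'\sim m}e^{bZ_{m'}}>e^{b^2}$. By Markov's inequality, its probability is at most
$Le^{-b^2/2}=Le^{-r_1T}$.
\end{enumerate}
All three bounds are exponentially small in $T$. Lemma \ref{flash} and (\ref{forney}) therefore
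yield
\[
E_\infty(R,\Rf)\ge\lim_{T\to\infty}\frac{\Theta}{T}=2C-\delta\sqrt{2C}-2\sqrt{Cr_1}.
\]
Now let $\delta\downarrow0$ and $r_1\downarrow r$. For the first line of the theorem, take
$J=M=\lceil e^{TR}\rceil$ and $L=1$. Then $\pu=0$, and only the first two events matter.

{\it Converse.} Fix $\lambda,\delta>0$ with $\lambda^2C+2\delta<r$, which forces $\lambda<1$. Put
$p_0=\delta/[2(2C+\delta)]$, and consider a code of any length with $\Pe\le p_0/2$. Let $\calG$
consist of the pairs for which
\[
\psi(y)=m,\qquad\|x\|^2\le T(2C+\delta),\qquad|\ip{x}{z}|\le T\delta.
\]
By Markov's inequality, (\ref{mart}) and Chebyshev's inequality, $\calG$ has probability at least
$2p_0-\Pe-2C/(T\delta^2)$. This is at least $p_0$ for large $T$, regardless of $n$. Take $q=f$,
$\alpha=0$ and $D=T(2C+\delta)$. On $\calG$,
\[
\log\frac{f(z)}{f(v)}=\frac{\lambda^2\|x\|^2}{2}+\lambda\ip{x}{z}\le T(\lambda^2C+2\delta)=:\Gamma.
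\]
Since $M/F\ge e^{Tr}$, we have $\kappa\to0$, and Lemma \ref{pair} gives
\[
E_\infty(R,\Rf)\le(1-\lambda)(2C+\delta).
\]
Let $\delta\downarrow0$, and then $\lambda\uparrow\sqrt{r/C}$. $\Box$\\

\noindent{\bf Discussion.}\\

\noindent{\it Interaction does not help.}
The converse allows any number of rounds, and it allows the feedback to describe the noise as
well as the message. The optimal scheme uses the link once, to return a class index or an
erasure symbol.\\

\noindent{\it The equivalence to a bit pipe is exact.}
Between $\Rf$ and $C$, raising both rates by the same amount leaves the exponent unchanged. Each
nat of feedback removes exactly one nat of the message from the part that is exposed to errors.\\

\noindent{\it The value of feedback rate.}
The derivative of the exponent with respect to $\Rf$ is $\sqrt{C/(R-\Rf)}$. It exceeds the unit
slope of the lower bound in (\ref{mgw}), and it diverges as $\Rf\uparrow R$, where the exponent
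tends to $2C$. For $\Rf<C$, the exponent also stays positive up to capacity, with the limit
$2\sqrt C(\sqrt C-\sqrt{C-\Rf})$.

\section{The High-SNR Regime}
\label{hs}

We return to the discrete-time channel and identify the source of the remaining gap. Let
$d_N(r)$ be the largest value of $\frac12\min_{k\ne k'}\|s_k-s_{k'}\|^2$ over all sets of at
least $e^{Nr}$ unit vectors $s_k\in\reals^N$, and let $d(r)=\limsup_{N\to\infty}d_N(r)$. This
function is non-increasing. Its one-sided limits, $d(r+)$ and $d(r-)$, therefore agree except
at countably many points.

\begin{theorem}
\label{thm4}
Fix $0<\Rf<R$ and let $r=R-\Rf$. Then
\begin{equation}
d(r+)\le\liminf_{\gamma\to\infty}\frac{E(R,\Rf)}{\gamma}
\le\limsup_{\gamma\to\infty}\frac{E(R,\Rf)}{\gamma}\le d(r-).
\end{equation}
\end{theorem}

\noindent{\it Proof.}
{\it Achievability.} We may assume that $d(r+)>0$. Fix $r_1>r$ and $d_0$ with $0<d_0<d(r_1)$, and
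fix $\epsilon>0$ with $(1+\epsilon)r<r_1$. Let $\gamma$ be so large that
$\epsilon c(\gamma)>(1+\epsilon)R$ and $\gamma d_0>4$. For infinitely many $N$, there are at least
$e^{Nr_1}$ unit vectors $s_k\in\reals^N$ with pairwise squared distances at least $2d_0$. For
such $N$, put
\[
N_1=\lceil\epsilon N\rceil,\qquad n=N_1+N+\lceil\sqrt N\rceil,
\]
and choose $J$, $L$ and $M$ as in (\ref{JL}) with $n$ in place of $T$. Then $L\le e^{Nr_1}$ for
large $N$.

Write a message as $(j,k)$, where $j$ is its class. The first $N_1$ symbols carry the whole
message by an ordinary code of power at most $\gamma$. Its rate is below capacity, so its error
probability can be made exponentially small. The next $N$ symbols carry $\sqrt{N\gamma}\,s_k$.
The receiver decodes $(\hat j,\hat k)$ from the first part, and declares an erasure if the
second part is farther than $\sqrt{2N}$ from $\sqrt{N\gamma}\,s_{\hat k}$.

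Let $Z$ be the noise in the second part. Since $\Pr\{\|Z\|^2>2N\}$ is exponentially small, so is
$\pa$. An undetected error requires $\|Z\|\ge\sqrt{2N\gamma d_0}-\sqrt{2N}$. The Gaussian
concentration inequality $\Pr\{\|Z\|\ge\sqrt N+s\}\le e^{-s^2/2}$ then gives
$\pu\le\exp\{-N(\sqrt{\gamma d_0}-2)^2\}$. By Lemma \ref{flash} with $T=N$,
\[
E(R,\Rf)\ge\frac{(\sqrt{\gamma d_0}-2)^2}{1+\epsilon}.
\]
Divide by $\gamma$, and let $\gamma\to\infty$, $\epsilon\downarrow0$, $d_0\uparrow d(r_1)$ and
$r_1\downarrow r$, in this order.

{\it Converse.} Fix $r_2\in(0,r)$ and $\delta>0$. Take $p_0$ and $\calG$ as in the proof of
Theorem \ref{thm2}, and consider a code with $\Pe\le p_0/2$, so that $\calG$ has probability at
least $p_0$ for large $n$. Let $F=e^{n\Rf}$ and
\[
\calG(m,u)=\{y:\ g(y)=u,\ (m,y)\in\calG\}.
\]
Call $(m,u)$ {\it heavy} if $\Pr\{Y\in\calG(m,u)\,|\,m\}\ge p_0/(2F)$. The pairs that are not
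heavy contribute at most $p_0/2$ to the probability of $\calG$, and each message contributes at
most $1/M$. Hence at least $p_0M/2$ messages belong to a heavy pair. For each of them, select
one such $u=u(m)$. By (\ref{G}), $\|x(m,u(m))\|^2\le n(\gamma+\delta)$.

Appending one coordinate places these vectors on the sphere of squared radius
$n(\gamma+\delta)$ in $\reals^{n+1}$, without decreasing their distances. Thus, for large $n$, any
$e^{(n+1)r_2}$ or more of them include two whose distance is at most $\Delta$, where
\[
\Delta^2=2n(\gamma+\delta)(d(r_2)+\delta).
\]
Among the messages with a common value of $u(m)$, remove such close pairs one after another. In
total, at most $Fe^{(n+1)r_2}=o(M)$ messages remain unpaired. So at least $p_0M/4$ messages have
a partner.

Let $m$ and $m'$ be partners, with common feedback sequence $u$ and input vectors $x$ and $x'$.
Every $y\in\calG(m',u)$ is decoded as $m'$ and satisfies $\|y-x'\|^2\le n(1+\delta)$. By
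(\ref{density}), for such $y$,
\[
p(y|m)=f(y-x)\ge p(y|m')\exp\left\{-\frac{\Delta^2}{2}-\Delta\sqrt{n(1+\delta)}\right\}.
\]
Integrating over $\calG(m',u)$ and averaging over $m$, we get
\[
\Pe\ge\frac{p_0^2}{8F}\exp\left\{-\frac{\Delta^2}{2}-\Delta\sqrt{n(1+\delta)}\right\}.
\]
Letting $n\to\infty$ and $\delta\downarrow0$ yields
\[
E(R,\Rf)\le\gamma d(r_2)+\sqrt{2\gamma d(r_2)}+\Rf.
\]
Divide by $\gamma$, and let $\gamma\to\infty$ and then $r_2\uparrow r$. $\Box$\\

At high SNR, then, the feedback link again shifts the rate by exactly $\Rf$. In this limit,
Theorems \ref{thm1} and \ref{thm2} reduce to $1-\rho_r\le d(r)\le1-\rho_r^2$, which are the
classical bounds of Shannon \cite{Shannon59} and Rankin \cite{Rankin55} for spherical codes. By
Theorem \ref{thm4}, any better bound on $d(r)$, such as that of Kabatiansky and Levenshtein
\cite{KL78}, carries over to the feedback problem. It remains open whether, at every fixed SNR,
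$E(R,\Rf)$ depends on the two rates only through their difference.

\begin{thebibliography}{99}

\bibitem{BLM20}
S.~I.~Bross, A.~Lapidoth, and G.~Marti, ``Decoder-assisted communications over additive noise
channels,'' {\it IEEE Trans.\ Commun.}, vol.~68, no.~7, 2020.

\bibitem{DRRST05}
S.~C.~Draper, K.~Ramchandran, B.~Rimoldi, A.~Sahai, and D.~N.~C.~Tse, ``Attaining maximal
reliability with minimal feedback via joint channel-code and hash-function design,''
{\it Proc.\ Allerton Conf.\ Communication, Control, and Computing}, 2005.

\bibitem{Forney68}
G.~D.~Forney, Jr., ``Exponential error bounds for erasure, list, and decision feedback
schemes,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~14, no.~2, 1968.

\bibitem{GN10}
R.~G.~Gallager and B.~Nakibo\u{g}lu, ``Variations on a theme by Schalkwijk and Kailath,''
{\it IEEE Trans.\ Inform.\ Theory}, vol.~56, no.~1, 2010.

\bibitem{KL78}
G.~A.~Kabatiansky and V.~I.~Levenshtein, ``On bounds for packings on a sphere and in space,''
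{\it Probl.\ Inform.\ Transm.}, vol.~14, no.~1, 1978.

\bibitem{KLW11}
Y.-H.~Kim, A.~Lapidoth, and T.~Weissman, ``Error exponents for the Gaussian channel with active
noisy feedback,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~57, no.~3, 2011. arXiv:0909.4203.

\bibitem{Kramer69}
A.~J.~Kramer, ``Improving communication reliability by use of an intermittent feedback
channel,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~15, no.~1, 1969.

\bibitem{LM20}
A.~Lapidoth and G.~Marti, ``Encoder-assisted communications over additive noise channels,''
{\it IEEE Trans.\ Inform.\ Theory}, vol.~66, no.~11, 2020.

\bibitem{Merhav21}
N.~Merhav, ``On error exponents of encoder-assisted communication systems,''
{\it IEEE Trans.\ Inform.\ Theory}, vol.~67, no.~11, 2021.

\bibitem{MGW13}
R.~Mirghaderi, A.~Goldsmith, and T.~Weissman, ``Achievable error exponents in the Gaussian
channel with rate-limited feedback,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~59, no.~12, 2013.
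arXiv:1007.1986.

\bibitem{PPV11}
Y.~Polyanskiy, H.~V.~Poor, and S.~Verd\'u, ``Minimum energy to send $k$ bits through the
Gaussian channel with and without feedback,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~57,
no.~8, 2011.

\bibitem{Rankin55}
R.~A.~Rankin, ``The closest packing of spherical caps in $n$ dimensions,''
{\it Proc.\ Glasgow Math.\ Assoc.}, vol.~2, 1955.

\bibitem{SK66}
J.~P.~M.~Schalkwijk and T.~Kailath, ``A coding scheme for additive noise channels with
feedback, Part I: No bandwidth constraint,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~12, no.~2,
1966.

\bibitem{Shannon59}
C.~E.~Shannon, ``Probability of error for optimal codes in a Gaussian channel,''
{\it Bell Syst.\ Tech.\ J.}, vol.~38, no.~3, 1959.

\bibitem{Viterbi69}
A.~J.~Viterbi, ``Error bounds for the white Gaussian and other very noisy memoryless channels
with generalized decision regions,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~15, no.~2, 1969.

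\end{thebibliography}
\end{document}
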